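\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\bp}{\bar p}
\newcommand{\bh}{\bar h}
\newcommand{\bn}{\bar n}
\newcommand{\bJ}{\bar J}
\newcommand{\uz}{\underline{z}}
\newcommand{\ft}{\tfrac12}
\newcommand{\ep}{\epsilon}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sj}{\mathsf{j}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}{Conjecture}

\begin{document}

\begin{center}
{\LARGE\bf Completion of unitary $N=(2,2)$ full vertex algebras by spectral flow and Calabi--Yau threefolds}
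\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\begin{center}\textbf{\large Abstract}\end{center}
Moriwaki conjectured that the Hodge numbers and the elliptic genus of every Calabi--Yau manifold are those of a unitary $N=(2,2)$ full vertex operator superalgebra with volume forms, and verified this for tori and K3 surfaces. We prove the conjecture for all Calabi--Yau threefolds, more generally for all $d$-folds with $h^{1,0}\ge d-3$, and for Calabi--Yau hypersurfaces in projective space. The main tool is a completion which embeds any unitary $N=(2,2)$ full VOA in one with periodic spectral flow. In central charge $9$ it realizes every pair of Hodge numbers. We also show that the Witten index is automatically a weak Jacobi form when $d=1$ or $3$, and in no other dimension.

\tableofcontents

\begin{center}\textbf{\large Introduction}\end{center}

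Supersymmetric sigma models suggest that the Hodge numbers and the elliptic genus of a Calabi--Yau $d$-fold $X$ can be read off from a unitary $N=(2,2)$ superconformal field theory of central charge $(3d,3d)$. Moriwaki \cite{Mo2} gave this expectation an algebraic form. To a unitary $N=(2,2)$ full vertex operator superalgebra (full VOA) $F$, that paper attaches bigraded cohomology rings $H(F,d_A)$, $H(F,d_B)$ and a Witten index $\Ind_F$. Its main theorem says that spectral flow is periodic exactly when $F$ has \emph{volume forms}, that is, classes in the extreme bidegrees. Poincar\'e duality and T-duality follow. An algebra of central charge $(3d,3d)$ with all volume forms is said to be of \emph{CY type}.

Three things are left as hypotheses in this theory. The dualities require the volume forms. The Witten index is shown to be a weak Jacobi form only if it converges and is covariant under $\tau\mapsto-1/\tau$ \cite[Theorem 4.15]{Mo2}. Finally, the link with geometry rests on \cite[Conjecture 1]{Mo2}, which asks for an algebra $F_X$ of CY type with
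\[
h^A_{p,\bp}(F_X)=h^{p,\bp}(X),\qquad \Ind_{F_X}=\Ell(X).
\]
This is verified there for complex tori and K3 surfaces. The present paper deals with all three points.

First, volume forms can always be adjoined. We tensor $F$ with the vacuum module of an $N=2$ algebra of central charge at least $3$ and add the spectral flows of the product. The result is a unitary $N=(2,2)$ full VOA $F'$ with periodic spectral flow, whose cohomology is the Frobenius algebra
\[
H(F',d_B)\cong H(F,d_B)\ltimes H(F,d_B)^*.
\]
If the charges of $F$ are integers, a variant of this construction gives an algebra $F^{[d]}$ of CY type for every integer $d\ge1+\max(c,\bar c)/3$ (Theorem \ref{thm_completion}).

Second, neither hypothesis on the index is needed in dimension three. For every $F$ of CY type with $d=3$, the index is an integer multiple of $\theta(\tau,2z)/\theta(\tau,z)$. For every $d\ne1,3$ there is an algebra of CY type whose index is not a weak Jacobi form (Theorem \ref{thm_index}).

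Third, we prove the conjecture in dimension three.

\medskip
\noindent\textbf{Main Theorem} (Theorem \ref{thm_main}).
\emph{Moriwaki's conjecture holds for every Calabi--Yau threefold. More generally, it holds for every Calabi--Yau $d$-fold with $h^{1,0}\ge d-3$, for every smooth hypersurface of degree $d+2$ in $\mathbb P^{d+1}$, and for all products of such manifolds.}
\medskip

The Hodge numbers of Calabi--Yau threefolds are not classified, and are not even known to be bounded. We avoid this difficulty by realizing all candidates: for \emph{every} pair of integers $s,t\ge0$ there is an algebra $F_{s,t}$ of CY type with $d=3$ and
\[
h^A_{1,0}=h^A_{0,1}=0,\qquad h^A_{1,1}=s,\qquad h^A_{2,1}=t
\]
(Theorem \ref{thm_st}). So the constraints on the Hodge diamond found in \cite[Corollary 2.24]{Mo2} are the only ones. The idea is that two $N=2$ minimal models of large level have arbitrarily many chiral primary vectors, while their total central charge stays below $6$. This leaves just enough room for the completion to reach $9$.

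The scope of these results should be stated clearly. The algebras $F_{s,t}$ satisfy all the conditions of the conjecture, but they are not sigma models. Their Yukawa couplings vanish, and we do not claim modular invariance of their full partition functions, which the conjecture does not require. What they show is that unitarity, crossing symmetry on the sphere, discreteness of the spectrum and periodicity of spectral flow put no bound on Hodge numbers; compare the constraints derived from modular invariance in \cite{KO}. For general $X$ with $d-h^{1,0}(X)\ge4$ the conjecture remains open.

Several ingredients come from earlier work. The extension of the $N=2$ algebra by its spectral flows is due to Odake \cite{Od}. Minimal models are combined with an $N=2$ Liouville factor of central charge greater than $3$ in the non-compact Gepner models \cite{GKP,ABT}. Those models have continuous spectrum, whereas we keep only the vacuum module of that factor. Our orbifolds of minimal models follow Gepner \cite{Ge} and Greene--Plesser \cite{GP}, except that we do not require the two groups defining them to be exact annihilators of each other. A recent physical treatment of the vertex operators of Gepner models is \cite{NW}. For hypersurfaces, the computation of the invariants is known \cite{Ge,KYY,GM}, and our contribution is only the realization as a unitary full VOA. The special form of the elliptic genus in dimension three is familiar for manifolds and for characters \cite{Gri,EH}. The method of replacing Heisenberg modules goes back to \cite{DL,Li,Mo1}.

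The paper is organized as follows. Section \ref{sec_pre} collects the results we use. Section \ref{sec_completion} constructs the completion. Section \ref{sec_minimal} constructs orbifolds of minimal models and the algebras $F_{s,t}$. Section \ref{sec_index} treats the Witten index, and Section \ref{sec_geometry} proves the Main Theorem. The appendix checks the signs in our gluing construction.

\vspace{3mm}
\begin{center}\textbf{\large Notations}\end{center}
\begin{itemize}
\item[] $F^{p,\bp}_{h,\bh}$: the subspace of weight $(h,\bh)$ and charge $(J_0,\bJ_0)=(p,\bp)$, \S\ref{sec_facts}
\item[] $\sigma(s)$: the sign $(-1)^{s+2s^2}$ for $s\in\ft\Z$, \S\ref{sec_facts}
\item[] $\theta$: the odd Jacobi theta function, with $q=e^{2\pi i\tau}$ and $y=e^{2\pi iz}$, \S\ref{sec_conj}
\item[] $V_c$, $W_k$: the $N=2$ vacuum algebra and the diagonal $\mathfrak{sl}_2$ model, \S\ref{sec_blocks}
\item[] $F^{[d]}$: the completion of $F$ in dimension $d$, \S\ref{sec_completion}
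\item[] $P_{l,m}$, $M(A,B)$: minimal modules and their orbifolds, \S\ref{sec_minimal}
\item[] $[m]$: the residue of $m$ modulo $N$ in $\{0,\dots,N-1\}$, \S\ref{sec_minimal}
\end{itemize}

\section{Preliminary}\label{sec_pre}

Sections \ref{sec_facts} and \ref{sec_conj} recall the theory of \cite{Mo2} and the conjecture. Section \ref{sec_glue} states the gluing construction used throughout, and Section \ref{sec_blocks} lists the algebras to which it is applied.

\subsection{Unitary $N=(2,2)$ full VOAs}\label{sec_facts}
We use the definitions of \cite[Section 1]{Mo2}, and we refer to the following axioms by their names there:
\begin{itemize}
\item[(FO0)] $F_{0,0}=\C\vac$;
\item[(FO2)] the sum of the $F_{h,\bh}$ with $h+\bh$ below any given bound is finite-dimensional;
\item[(FO3)] $h$ and $\bh$ are bounded below;
\item[(FV3)] the two products and the iterate of two vertex operators converge absolutely to one real analytic function, up to the Koszul sign.
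\end{itemize}
The parity of $F_{h,\bh}$ is $2(h-\bh)$ mod $2$. In an $N=(2,2)$ full VOA, $p-\bp$ must be an integer of the same parity. A bilinear form is invariant if, for $a\in F_{h,\bh}$,
\begin{equation}\label{eq_inv}
(b,Y(a,\uz)b')=\sigma(h-\bh)\,(Y(a^\flat,\uz^{-1})b,b'),\qquad
a^\flat=e^{zL_1+\bar z\bar L_1}z^{-2L_0}\bar z^{-2\bar L_0}a.
\end{equation}
Unitarity means that $\langle a,b\rangle=(\phi(a),b)$ is positive definite for an anti-linear involution $\phi$. This involution must send $J,\bJ,\tau^\pm,\bar\tau^\pm$ to $-J,-\bJ,\tau^\mp,-\bar\tau^\mp$. We allow the trivial algebra $\C$.

\begin{prop}[{\cite[Sections 2.2--2.4, 3.3, 3.6, 4.2]{Mo2}}]\label{prop_facts}
Let $F$ be a unitary $N=(2,2)$ full VOA of central charge $(c,\bar c)$.
\begin{enumerate}
\item If $F^{p,\bp}_{h,\bh}\ne0$, then $h\ge|p|/2$ and $\bh\ge|\bp|/2$. Moreover,
\[
H^{p,\bp}(F,d_B)=F^{p,\bp}_{p/2,\bp/2},\qquad H^{p,\bp}(F,d_A)=F^{p,-\bp}_{p/2,\bp/2},
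\]
with the $(-1,-1)$-th product. Their dimensions are denoted by $h^B_{p,\bp}$ and $h^A_{p,\bp}$.
\item If $h^B_{c/3,\bar c/3}\ne0$, then the diagonal spectral flow is periodic, and $H(F,d_B)$ is a Frobenius superalgebra whose trace is the projection to this bidegree.
\item If $c=\bar c=3d$ and $h^B_{d,0},h^B_{0,d}\ne0$, then $F$ is of CY type. For $F$ of CY type, $d$ and all charges are integers, $h^A_{p,\bp}=h^B_{d-p,\bp}=h^B_{p,d-\bp}$, and for $n,\bn\in\Z$,
\begin{equation}\label{eq_flow}
\dim F^{p,\bp}_{h,\bh}=\dim F^{p+nd,\ \bp+\bn d}_{h+np+dn^2/2,\ \bh+\bn\bp+d\bn^2/2}.
\end{equation}
\item For $F$ of CY type, the Witten index is
\[
\Ind_F=\sum_{n\ge0}\sum_{p\in\Z}c(n,p)\,q^ny^{p-d/2},\qquad
c(n,p)=\sum_{\bp=0}^d(-1)^{p+\bp}\dim F^{p,\bp}_{n+p/2,\,\bp/2}.
\]
\end{enumerate}
\end{prop}

We also use the bound $h\ge 3p^2/2c$ for $c>0$, which expresses the positivity of $L_0$ on the commutant of $J$. Tensor products are taken with the Koszul sign and the diagonal $N=(2,2)$ structure. The operators $L_0\pm\ft J_0$ are non-negative and additive. Hence tensor products preserve CY type, and the Hodge polynomials $\sum h^T_{p,\bp}u^pv^{\bp}$ $(T=A,B)$ and the Witten index are multiplicative.

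\subsection{Elliptic genus and the conjecture}\label{sec_conj}
A Calabi--Yau $d$-fold is a connected compact K\"ahler manifold of dimension $d\ge1$ with trivial canonical bundle. The function $\theta(z)=\theta(\tau,z)$ is odd and satisfies
\begin{equation}\label{eq_theta}
\theta(z+n\tau+t)=(-1)^{n+t}q^{-n^2/2}y^{-n}\theta(z)\qquad(n,t\in\Z).
\end{equation}
In terms of the Chern roots $x_i$, the elliptic genus of \cite[Definition 4.3]{Mo2} is
\[
\Ell(X)=(-1)^d\int_X\prod_{i=1}^d\frac{x_i\,\theta(x_i-z)}{\theta(x_i)}.
\]
The sign $(-1)^d$, absent from the more common normalization, arises because that definition has $\bigwedge_{-y^{-1}}T_X$ as its $q^0$-factor. The function $\Ell(X)$ is a weak Jacobi form of weight $0$ and index $d/2$ \cite{Gri}. Its $q^0$-term is
\begin{equation}\label{eq_q0}
(-1)^dy^{-d/2}\sum_{p,\bp}(-1)^{p+\bp}h^{p,\bp}(X)\,y^p.
\end{equation}

\begin{conj}[{\cite[Conjecture 1]{Mo2}}]\label{conj}
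For a Calabi--Yau $d$-fold $X$, there is a unitary $N=(2,2)$ full VOA $F_X$ of central charge $(3d,3d)$ such that:
\begin{enumerate}
\item $F_X$ is of CY type;
\item $h^A_{p,\bp}(F_X)=h^{p,\bp}(X)$ for all $p,\bp$;
\item $\Ind_{F_X}=\Ell(X)$.
\end{enumerate}
\end{conj}

By Proposition \ref{prop_facts}, conditions (1) and (2) imply that the $q^0$-term of $\Ind_{F_X}$ is \eqref{eq_q0}.

\subsection{Replacing the Heisenberg modules}\label{sec_glue}
Let $E$ be a unitary full VOA. Let $H=H_l\oplus H_r\subset E_{1,0}\oplus E_{0,1}$ be a real space of currents which generates a Heisenberg subalgebra, and on which $\phi=-1$. Put $(\ ,\ )_c=(\ ,\ )_l-(\ ,\ )_r$. By \cite[Section 3.1]{Mo2},
\[
E=\bigoplus_{\alpha\in H}\Omega^\alpha\otimes M_H(\alpha),\qquad Y=Y_\Omega\otimes Y_H.
\]
Here $M_H(\alpha)$ is the Fock module with lowest weight vector $e_\alpha$, and $Y_H$ is the standard vertex operator on the sum of all Fock modules. For homogeneous $u\in\Omega^\alpha$, let $|u|$ be the parity of $u\otimes e_\alpha$ in $E$.

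Let $H'=H'_l\oplus H'_r$ be another pair of Euclidean spaces, possibly zero. Suppose we are given an abelian group $\Gamma$ and homomorphisms $\alpha:\Gamma\to H$ and $\beta:\Gamma\to H'$ such that
\[
[x,x']:=(\beta x,\beta x')_c-(\alpha x,\alpha x')_c\in\Z\qquad(x,x'\in\Gamma).
\]
Suppose also that $\ep:\Gamma\times\Gamma\to\{\pm1\}$ is bimultiplicative, with $\ep(x,x)=\sigma([x,x]/2)$. If $\Gamma$ is a lattice, such an $\ep$ exists, as for any integral lattice \cite[Appendix A]{Mo2}. Define
\[
E'=\bigoplus_{x\in\Gamma}E'_x,\qquad E'_x=\Omega^{\alpha x}\otimes M_{H'}(\beta x).
\]
For $u\otimes\xi\in E'_x$ and $u'\otimes\xi'\in E'_{x'}$, set
\begin{equation}\label{eq_glue}
Y'(u\otimes\xi,\uz)(u'\otimes\xi')=(-1)^{[x,x]|u'|}\ep(x,x')\,Y_\Omega(u,\uz)u'\otimes Y_{H'}(\xi,\uz)\xi'.
\end{equation}

\begin{prop}\label{prop_glue}
With the conformal vectors $\omega-\omega_{H_l}+\omega_{H'_l}$ and $\bar\omega-\bar\omega_{H_r}+\bar\omega_{H'_r}$, the space $E'$ satisfies all axioms of a unitary full VOA except possibly (FO0), (FO2) and (FO3). The parity of $u\otimes\xi\in E'_x$ is $|u|+[x,x]$. The involution maps $E'_x$ to $E'_{-x}$, agrees with $\phi$ on $\Omega$, and is $-1$ on $H'$. The spaces $E'_x$ are mutually orthogonal.
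\end{prop}

This combines the constructions of \cite{Mo1} and \cite[Appendix A]{Mo2}. We give the proof in Appendix \ref{sec_app}.

\subsection{Building blocks}\label{sec_blocks}
We use three known unitary algebras.

(a) For every real $c\ge3$, the simple $N=2$ vertex operator superalgebra $V_c$ is unitary \cite{BFK,Io}; see also \cite[Section 7]{CGH}.

(b) Let $L(l)$, $0\le l\le k$, be the irreducible integrable modules of $\widehat{\mathfrak{sl}}_2$ at level $k\ge1$. Then
\[
W_k=\bigoplus_{l=0}^kL(l)\otimes L(l)
\]
is a unitary full VOA. Its involution acts on the standard generators of both copies of $\mathfrak{sl}_2$ by $\mathsf e\mapsto-\mathsf f$, $\mathsf f\mapsto-\mathsf e$, $\sh\mapsto-\sh$. The algebra was constructed by Huang and Kong \cite[Section 3]{HK}. The involution and reflection positivity are given by Gui \cite[Section 8.3]{Gui} for any unitary rational VOA with unitarizable modules and positive transport matrices. These hypotheses are proved for affine VOAs of type $A$ in \cite[Section 8.2]{Gui}.

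(c) The free fermion algebra $\Phi$ is generated by odd fields with $\psi^+(z)\psi^-(w)\sim(z-w)^{-1}$. It is unitary with $\phi(\psi^\pm)=-\psi^\mp$. We put $\sj={:}\psi^+\psi^-{:}$, so that $\sj_0\psi^\pm=\pm\psi^\pm$.

A bar denotes the anti-holomorphic copy of $V_c$ or $\Phi$. Since $\sigma(-s)=(-1)^{2s}\sigma(s)$, the involution of the copy is $\phi$ composed with the parity operator.

\section{Completion by spectral flow}\label{sec_completion}

Section \ref{sec_estimate} shows that the lowest weights of the spectral flows of $V_c$ tend to infinity. This keeps the spectrum of the completion discrete in Section \ref{sec_construct}, and it determines the cohomology.

\subsection{An estimate on the vacuum module}\label{sec_estimate}
On a unitary $N=2$ module of central charge $c$, put
\[
\Delta_\rho=[G^+_\rho,G^-_{-\rho}]_+=L_0+\rho J_0+\frac c6\Bigl(\rho^2-\frac14\Bigr)\qquad(\rho\in\ft+\Z).
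\]
These operators are non-negative, and they are additive on tensor products.

\begin{lem}\label{lem_estimate}
On $V_c$ with $c\ge3$, we have $\Delta_\rho\ge|\rho|-\ft$ and $\ker\Delta_{\pm1/2}=\C\vac$.
\end{lem}
\begin{proof}
By symmetry, assume $\rho>0$. The space $V_c$ is spanned by monomials in $L_{-m}$ $(m\ge2)$, $J_{-m}$ $(m\ge1)$ and $G^\pm_{-r}$ $(r\ge\frac32)$ applied to $\vac$, in which each odd mode occurs at most once. These modes change the eigenvalue of $\Delta_\rho$ by $m$, $m$ and $r\pm\rho$, respectively. The changes are all positive if $\rho=\ft$, which gives the kernel.

In general, the negative changes come from $G^-_{-r}$ with $r<\rho$, and their sum is $-\ft(\rho-\ft)(\rho-\frac32)$. The eigenvalue on $\vac$ is at least $\ft(\rho-\ft)(\rho+\ft)$. Adding the two gives $\rho-\ft$.
\end{proof}

\subsection{Construction of volume forms}\label{sec_construct}

\begin{thm}\label{thm_completion}
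Let $F$ be a unitary $N=(2,2)$ full VOA of central charge $(c,\bar c)$, and let $d\ge1+\max(c,\bar c)/3$ be real. Set $E=F\otimes V_{3d-c}\otimes\bar V_{3d-\bar c}$.
\begin{enumerate}
\item $E$ is contained in a unitary $N=(2,2)$ full VOA $F'$ of central charge $(3d,3d)$ which has a volume form. Its cohomology is the square-zero extension
\[
H(F',d_B)\cong H(F,d_B)\ltimes H(F,d_B)^*.
\]
\item If $d$ and all charges of $F$ are integers, then $E$ is contained in an algebra $F^{[d]}$ of CY type, of central charge $(3d,3d)$, with
\begin{equation}\label{eq_hodge}
h^B_{p,\bp}(F^{[d]})=h^B_{p,\bp}(F)+h^B_{d-p,d-\bp}(F)+h^A_{p,d-\bp}(F)+h^A_{d-p,\bp}(F).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Construction.} Let $H=H'=\R J\oplus\R\bJ\subset E$, so that $(J,J)_l=(\bJ,\bJ)_r=d$. Let $\Gamma_1\subset H$ be the group generated by the charges of $E$. Put $\Lambda=\Z(J+\bJ)$ in case (1), and $\Lambda=\Z J\oplus\Z\bJ$ in case (2). On $\Gamma=\Gamma_1\oplus\Lambda$, define $\alpha(\gamma,\lambda)=\gamma$ and $\beta(\gamma,\lambda)=\gamma+\lambda$. Then
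\[
[(\gamma,\lambda),(\gamma',\lambda')]=(\gamma,\lambda')_c+(\lambda,\gamma')_c+(\lambda,\lambda')_c .
\]
If $\gamma$ has charge $(p,\bp)$ and $\lambda=nJ+\bn\bJ$, then $(\gamma,\lambda)_c=np-\bn\bp$ and $(\lambda,\lambda')_c=d(nn'-\bn\bn')$. These are integers in both cases; in case (1) we use $n=\bn$ and $p-\bp\in\Z$. Choose a bimultiplicative $\ep_0$ on $\Lambda$ with $\ep_0(\lambda,\lambda)=\sigma((\lambda,\lambda)_c/2)$, and put
\[
\ep((\gamma,\lambda),(\gamma',\lambda'))=(-1)^{(\gamma,\lambda')_c}\ep_0(\lambda,\lambda').
\]
Proposition \ref{prop_glue} gives an algebra $E'=\bigoplus_{\Lambda}E^{(n,\bn)}$, graded by $\Lambda$.

The sign in \eqref{eq_glue} is trivial on the sector $E^{(0,0)}$. So this sector is $E$, with its conformal vectors and its involution, and it provides the $N=(2,2)$ currents of $E'$. The sector $E^{(n,\bn)}$ is a copy of $E$ whose weights and charges are shifted as in \eqref{eq_flow}. The shift changes $p-\bp$ by $d(n-\bn)$ and the parity by $d(n^2-\bn^2)$. These are congruent integers modulo $2$ in both cases. Hence $p-\bp$ is still an integer congruent to the parity.

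\emph{Finiteness.} Under the identification of $E^{(n,\bn)}$ with $E$, the operator $L_0\mp\ft J_0$ becomes $\Delta_{n\mp1/2}$, and similarly on the anti-holomorphic side. Since $3d-c\ge3$, Lemma \ref{lem_estimate} gives
\[
L_0=\ft(\Delta_{n-1/2}+\Delta_{n+1/2})\ge|n|-\ft\quad\text{on }E^{(n,\bn)}\qquad(n\ne0).
\]
The same holds for $\bar L_0$ and $\bn$. This proves (FO0) and (FO3), and shows that only finitely many sectors meet a bounded range of weights. Within one sector, the shifted weight is at least $h-|n|\sqrt{2dh}$, because $p^2\le2dh$. So bounded shifted weights come from bounded weights of $E$, and (FO2) follows. We call this algebra $F'$ in case (1) and $F^{[d]}$ in case (2).

\emph{Cohomology.} The contribution of $E^{(n,\bn)}$ to $H(E',d_B)$ is $\ker\Delta_{n-1/2}\cap\ker\bar\Delta_{\bn-1/2}$. By Lemma \ref{lem_estimate}, it vanishes unless $n,\bn\in\{0,1\}$, and it then lies in $F\otimes\vac\otimes\vac$. For $n=0$, the condition on a vector of $F$ is $h=p/2$, and its new charge is $p$. For $n=1$, the condition is $h=-p/2$, and its new charge is $d+p$. Since $\phi$ reverses both charges, the sectors $(0,0),(1,1),(0,1),(1,0)$ give the four terms of \eqref{eq_hodge}. In case (2), the shifts of $\vac$ have bidegrees $(d,d)$, $(0,d)$ and $(d,0)$, so $F^{[d]}$ is of CY type.

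In case (1), only the sectors $(0,0)$ and $(1,1)$ contribute. The first gives the subring $H(F,d_B)$. The second contains the volume form, and it squares to zero because the sector $(2,2)$ has no cohomology. The Frobenius pairing therefore identifies it with the dual module of the first.
\end{proof}

\section{Orbifolds of minimal models}\label{sec_minimal}

Section \ref{sec_coset} locates the chiral primary vectors of the minimal modules. Section \ref{sec_MAB} assembles these modules into unitary full VOAs, and Section \ref{sec_st} chooses the examples we need. Throughout, $N=k+2\ge3$ is an integer.

\subsection{The coset modules}\label{sec_coset}
In $L(0)\otimes\Phi$, put
\[
K=\sh+2\sj,\qquad J=\frac{\sh-k\sj}N,\qquad
\tau^+=\frac{\mathsf e\otimes\psi^-}{\sqrt N},\qquad \tau^-=\frac{\mathsf f\otimes\psi^+}{\sqrt N}.
\]
Then $(K,K)=2N$. The vectors $J,\tau^\pm$ commute with $K$ and generate an $N=2$ algebra of central charge $3k/N$, whose conformal vector is that of the commutant of $K$ \cite{DPYZ,KS}. By Section \ref{sec_blocks}, the involution acts on these vectors and on their anti-holomorphic copies as required in Section \ref{sec_facts}.

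Let $P_{l,m}\subset L(l)\otimes\Phi$ be the space of vectors killed by $K_n$ for $n>0$ and with $K_0=m$. It is zero unless $m\equiv l$ mod $2$. The $N=2$ algebra acts on it with
\begin{equation}\label{eq_coset}
L_0=L_0^{L(l)}+L_0^\Phi-\frac{m^2}{4N},\qquad J_0=\frac mN-\sj_0 .
\end{equation}
The following facts are standard; we include the short proof.

\begin{lem}\label{lem_coset}
Let $0\le l\le k$ and $m\equiv l$ mod $2$. Grade $P_{l,m}$ by $(L_0,J_0)=(h,p)$.
\begin{enumerate}
\item $P_{l,m}$ and $P_{k-l,m+N}$ have the same graded dimension. The graded dimension of $P_{l,-m}$ is obtained from it by $p\mapsto-p$, and that of $P_{l,m+2n}$ by
\[
(h,p)\mapsto\Bigl(h-np+\frac{kn^2}{2N},\ p-\frac{kn}N\Bigr).
\]
\item $P_{l,m}$ has a non-zero vector with $h=p/2$ if and only if $l+1\equiv\pm(m+1)$ mod $2N$. This vector is unique up to a scalar, and it has $p=[m]/N$.
\item $P_{l,m}$ has a non-zero vector with $h=0$ if and only if $l=0$, $m\equiv0$ or $l=k$, $m\equiv N$ mod $2N$. This vector is unique up to a scalar.
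\end{enumerate}
\end{lem}
\begin{proof}
(1) The affine spectral flow identifies $L(l)$ with $L(k-l)$ and replaces $(L_0,\sh_0)$ by $(L_0+\sh_0/2+k/4,\ \sh_0+k)$. The charge shift of $\Phi$ replaces $(L_0,\sj_0)$ by $(L_0+n\sj_0+n^2/2,\ \sj_0+n)$. In view of \eqref{eq_coset}, applying both with $n=1$ gives the first assertion, and the charge shift alone gives the last. The remaining one follows from the Weyl reflection together with $\psi^+\leftrightarrow\psi^-$.

(2) The assertion is invariant under $(l,m)\mapsto(k-l,m+N)$, so we may assume $|m|\le l$. In this range the congruence means $m=l$. By \eqref{eq_coset},
\[
L_0-\ft J_0=\frac{l(l+2)-m(m+2)}{4N}+\Bigl(L_0^{L(l)}-\frac{l(l+2)}{4N}\Bigr)+\bigl(L_0^\Phi+\ft\sj_0\bigr).
\]
All three terms are non-negative. They vanish exactly when $m=l$, the first tensor factor lies in the top level of $L(l)$, and the second lies in $\C\vac\oplus\C\psi^-$. The case of $\psi^-$ would require $\sh_0=l+2$ on the top level, which is impossible. There remains the highest weight vector of $L(l)$ tensored with $\vac$, which has $p=l/N$.

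(3) A vector with $h=0$ has $p=0$. By (2), in the range $|m|\le l$ this forces $l=m=0$.
\end{proof}

\subsection{The algebras $M(A,B)$}\label{sec_MAB}

\begin{prop}\label{prop_MAB}
Let $A,B\subset(\Z/N)^r$ be subgroups such that
\begin{equation}\label{eq_AB}
\sum_ia_i=\sum_ib_i=\sum_ia_ib_i=0\qquad(a\in A,\ b\in B).
\end{equation}
There is a unitary $N=(2,2)$ full VOA $M(A,B)$, with $c=\bar c=3r(N-2)/N$ and integer charges, which has the following properties.
\begin{enumerate}
\item For any choice of integer lifts of the pairs $(a,b)$, there is an isomorphism of graded spaces
\[
M(A,B)\cong\bigoplus_{(a,b)\in A\times B}\ \bigotimes_{i=1}^r\ \bigoplus_{l=0}^kP_{l,a_i+b_i}\otimes P_{l,a_i-b_i}.
\]
\item $H(M(A,B),d_B)$ has a basis indexed by the pairs $(a,b)$ such that, for each $i$, exactly one of $b_i=0$ and $a_i=-1$ holds. The bidegree of this class is
\[
\Bigl(\frac1N\sum_i[a_i+b_i],\ \frac1N\sum_i[a_i-b_i]\Bigr).
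\]
The same holds for $d_A$ with the roles of $a$ and $b$ exchanged.
\item The permutations of the coordinates which preserve $A$ and $B$ act on $M(A,B)$ by permuting the tensor factors in (1), with the Koszul sign. They preserve the unitary $N=(2,2)$ structure.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Gluing.} Take $E=(W_k\otimes\Phi\otimes\bar\Phi)^{\otimes r}$. Let $H$ be spanned by the currents $K^{(i)},\bar K^{(i)}$, and let $H'=0$. Let $\Gamma\subset\Z^r\times\Z^r$ be the preimage of $A\times B$. Let $\alpha(a,b)$ be the charge with $K^{(i)}_0=a_i+b_i$ and $\bar K^{(i)}_0=a_i-b_i$. Then
\[
[(a,b),(a',b')]=-\frac{a\cdot b'+a'\cdot b}N ,
\]
which is an even integral form by \eqref{eq_AB}. We may take $\ep((a,b),(a',b'))=(-1)^{a\cdot b'/N}$.

In the algebra $E'$ of Proposition \ref{prop_glue}, the component $E'_{(a,b)}$ is the summand in (1). The component $E'_0$ is the commutant of $H$ in $E$, and it contains the diagonal $N=(2,2)$ currents. By \eqref{eq_coset} and \eqref{eq_AB}, the charges are integers, and
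\[
J_0-\bJ_0=\frac2N\sum_ib_i-\sum_i(\sj^{(i)}_0-\bar\sj^{(i)}_0)
\]
is congruent modulo $2$ to the parity in $E$. This is also the parity in $E'$, since the form is even. All weights are non-negative, and each $E'_x$ satisfies (FO2).

\emph{Removing the extra vacua.} Let $\Gamma_0=N\Z^r\times N\Z^r$. By Lemma \ref{lem_coset}(3), the weight $(0,0)$ part of $E'_x$ is one-dimensional for $x\in\Gamma_0$ and zero otherwise. A vector $w$ of weight $(0,0)$ is killed by $L_{-1}$ and $\bar L_{-1}$, by positivity. So $Y'(w,\uz)$ is a constant operator, which we write as multiplication by $w$. By (FV3), it commutes with all vertex operators, and $Y'(wv,\uz)=wY'(v,\uz)$. By \eqref{eq_inv}, it is symmetric for the bilinear form. If $w\in E'_x$ has norm one, then $\phi(w)w=\vac$.

Fix such unit vectors for $(a,b)=(N,0)$ and $(0,N)$ in a single tensor factor of $E$, and place them in each of the $r$ positions. Their monomials $w^x$, $x\in\Gamma_0$, satisfy $w^xw^{x'}=w^{x+x'}$ and $\phi(w^x)=w^{-x}$. Hence $I=\sum_{x\in\Gamma_0}(w^x-1)E'$ is a $\phi$-stable ideal, and we set $M(A,B)=E'/I$.

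Multiplication by $w^x$ identifies $E'_{x'}$ with $E'_{x+x'}$. This gives (1), and with it (FO0), (FO2) and (FO3). The finite sum $\sum_{x\in\Gamma_0}(v,w^xv')$ defines an invariant bilinear form on the quotient. On a sum of components $E'_x$ which represent $\Gamma/\Gamma_0$, the associated Hermitian form is the restriction of that of $E'$. It is therefore positive definite.

The permutations in (3) preserve $\Gamma$, $\ep$ and $I$, so they act on the quotient.

\emph{Cohomology.} Put $m=a_i+b_i$ and $\bar m=a_i-b_i$. By Lemma \ref{lem_coset}(2), the $i$-th factor has a vector with $(h,\bh)=(p/2,\bp/2)$ if and only if $m\not\equiv-1$ mod $N$ and $m+1\equiv\pm(\bar m+1)$ mod $2N$. In that case $l$ is determined, and the vector is unique up to a scalar. The two signs give $b_i\equiv0$ and $a_i\equiv-1$ mod $N$, respectively. The condition on $m$ excludes the case where both hold. For $d_A$ we replace $\bar m$ by $-\bar m$, which exchanges $a_i$ and $b_i$.
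\end{proof}

\subsection{Prescribed Hodge numbers}\label{sec_st}

\begin{thm}\label{thm_st}
For all integers $s,t\ge0$, there is an algebra $F_{s,t}$ of CY type and central charge $(9,9)$ whose $A$-Hodge diamond is
\[
\begin{array}{ccccccc}
&&&1\\
&&0&&0\\
&0&&s&&0\\
1&&t&&t&&1\\
&0&&s&&0\\
&&0&&0\\
&&&1
\end{array}
\]
\end{thm}
\begin{proof}
Let $N=3(s+1)(t+1)$ and $r=2$. Let $A$ be generated by $3(s+1)\cdot(1,-1)$, and $B$ by $3(t+1)\cdot(1,-1)$. Then \eqref{eq_AB} holds, $|A|=t+1$ and $|B|=s+1$. Put $M_{s,t}=M(A,B)$.

All coordinates of elements of $A$ and $B$ are multiples of $3$, and $3\mid N$. So none of them equals $-1$. By Proposition \ref{prop_MAB}(2), the $d_B$-classes are indexed by $A$ and the $d_A$-classes by $B$. Since $[m]+[-m]=N$ for $m\not\equiv0$, the Hodge polynomials of $M_{s,t}$ are
\begin{equation}\label{eq_Mst}
\sum h^A_{p,\bp}u^pv^{\bp}=1+s\,uv,\qquad \sum h^B_{p,\bp}u^pv^{\bp}=1+t\,uv.
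\end{equation}
The central charge of $M_{s,t}$ is $6-12/N<6$, so Theorem \ref{thm_completion}(2) applies with $d=3$. Let $F_{s,t}=M_{s,t}^{[3]}$. By \eqref{eq_hodge}, its non-zero $B$-Hodge numbers are $1$ in the four corners, $h^B_{1,1}=h^B_{2,2}=t$ and $h^B_{1,2}=h^B_{2,1}=s$. Now use $h^A_{p,\bp}=h^B_{3-p,\bp}$.
\end{proof}

Manifolds with holomorphic $1$-forms will also require some algebras with $d=2$.

\begin{prop}\label{prop_surface}
For $\nu\in\{2,4,5,6,8,12,20\}$, there is an algebra $S_\nu$ of CY type and central charge $(6,6)$ with $A$-Hodge polynomial $1+u^2+v^2+u^2v^2+\nu\,uv$.
\end{prop}
\begin{proof}
Let $N=r=4$ and $\delta=(1,1,1,1)$. Let $B=\langle\delta\rangle$, and let $A$ be a subgroup of $\{a\mid\sum a_i=0\}$ containing $\delta$.

The $d_B$-classes of $M(A,B)$ with $b\ne0$ are indexed by $(-\delta,n\delta)$ for $n=1,2,3$. Their bidegrees are $(0,2),(1,1),(2,0)$, so $M(A,B)$ is of CY type. The classes with $b=0$ are indexed by the $a\in A\cap\{0,1,2\}^4$. Apart from $a=0$ and $a=2\delta$, these have bidegree $(1,1)$. The candidates are $\delta$, the $6$ permutations of $(2,2,0,0)$, and the $12$ permutations of $(2,1,1,0)$. Counting gives the following table.
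\[
\begin{array}{l|l}
\text{condition defining $A$, besides }\sum a_i=0&h^B_{1,1}\\\hline
\text{none}&1+(1+6+12)=20\\
a_1\equiv a_2\bmod2&1+(1+6+4)=12\\
a_1\equiv a_2\equiv a_3\equiv a_4\bmod2&1+(1+6+0)=8\\
a_1=a_2&1+(1+2+2)=6\\
a_1=a_2,\ a_3=a_4&1+(1+2+0)=4\\
a_1=a_2=a_3=a_4&1+(1+0+0)=2
\end{array}
\]

For $\nu=5$, take the third algebra and pass to the fixed points of the Klein four-group of even permutations. The three classes with $b\ne0$ are fourth tensor powers of a homogeneous vector, so they are fixed. The classes with $b=0$ are tensor products of even vectors, and they are permuted like the $a$. The permutations of $(2,2,0,0)$ form three orbits. Hence $h^B_{1,1}=1+(1+3)=5$.

In every case the $A$- and $B$-Hodge polynomials coincide, by Proposition \ref{prop_facts}(3).
\end{proof}

\section{Modularity of the Witten index}\label{sec_index}

In this section we determine the dimensions in which the two hypotheses of \cite[Theorem 4.15]{Mo2} can be dropped. Recall that
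\[
\phi_{0,3/2}(\tau,z)=\frac{\theta(2z)}{\theta(z)}=y^{1/2}+y^{-1/2}+O(q)
\]
spans the weak Jacobi forms of weight $0$ and index $3/2$ \cite{Gri}.

\begin{thm}\label{thm_index}
Let $d$ be a positive integer.
\begin{enumerate}
\item If $d=1$, then $\Ind_F=0$ for every $F$ of CY type and central charge $(3d,3d)$.
\item If $d=3$, then every such $F$ satisfies
\[
\Ind_F=\Bigl(\sum_{\bp=0}^3(-1)^{1+\bp}h^B_{1,\bp}(F)\Bigr)\,\phi_{0,3/2}.
\]
In particular, $\Ind_F$ converges and is a weak Jacobi form.
\item If $d\ne1,3$, there is such an $F$ for which $\Ind_F$ is not a weak Jacobi form of weight $0$ and index $d/2$.
\end{enumerate}
\end{thm}
\begin{proof}
For any $d$, the coefficients of $\Ind_F$ satisfy
\begin{align}
c(n+p,p+d)&=(-1)^dc(n,p),\label{eq_a}\\
c(n,d-p)&=c(n,p),\label{eq_b}\\
\textstyle\sum_pc(n,p)&=0\qquad(n>0).\label{eq_c}
\end{align}
Here \eqref{eq_a} is \eqref{eq_flow} for the flow $(1,0)$. For \eqref{eq_b}, apply $\phi$ and then the flow $(1,1)$. This gives
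\[
\dim F^{p,\bp}_{n+p/2,\,\bp/2}=\dim F^{d-p,\,d-\bp}_{n+(d-p)/2,\,(d-\bp)/2}.
\]
For \eqref{eq_c}, fix $n$ and $\bp$. The space $\bigoplus_pF^{p,\bp}_{n+p/2,\bp/2}$ is finite-dimensional, since $n+p/2\ge p^2/2d$. It is a complex under $G^+_{-1/2}$, and it is exact for $n>0$ because $[G^+_{-1/2},G^-_{1/2}]_+=n$ on it.

Put $f_p=\sum_nc(n,p)q^n$. By \eqref{eq_a}, the index is determined by $f_0,\dots,f_{d-1}$. If $d$ is odd, then \eqref{eq_a} gives $f_d=-f_0$ and \eqref{eq_b} gives $f_d=f_0$, so $f_0=0$. This proves (1).

If $d=3$, then also $f_2=f_1$. Thus a formal series satisfying \eqref{eq_a} and \eqref{eq_b} is determined by its $f_1$. By \eqref{eq_theta}, $\phi_{0,3/2}$ is such a series, and its $f_1$ is $1+O(q)$. Therefore $\Ind_F=g(q)\,\phi_{0,3/2}$ for some $g\in\Z[[q]]$. At $y=1$ we have $\phi_{0,3/2}=2$, so $g$ is constant by \eqref{eq_c}. Its value is $c(0,1)$, which proves (2).

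For (3), let $\psi$ be a weak Jacobi form of weight $0$ and index $d/2$, with $q^0$-term $\sum_\ell c_\ell y^\ell$. The coefficient of $z^2$ in $\exp(\pi^2dE_2(\tau)z^2/6)\,\psi$ is a modular form of weight $2$ for $\mathrm{SL}_2(\Z)$, so it vanishes. Its constant term gives the known relation
\begin{equation}\label{eq_rel}
\sum_\ell(12\ell^2-d)\,c_\ell=0.
\end{equation}
For even $d$, take $F=\C^{[d]}$. By \eqref{eq_hodge}, the $q^0$-term of its index is $2(y^{d/2}+y^{-d/2})$, and \eqref{eq_rel} would give $3d^2=d$. For odd $d\ge5$, take $F=M_{0,1}^{[d]}$. By \eqref{eq_hodge} and \eqref{eq_Mst}, the $q^0$-term is $y^{d/2-1}+y^{1-d/2}$, and \eqref{eq_rel} would give $3(d-2)^2=d$. Neither equation holds.
\end{proof}

\begin{cor}\label{cor_three}
For $d=3$, conditions (1) and (2) of Conjecture \ref{conj} imply condition (3).
\end{cor}
\begin{proof}
Both sides are multiples of $\phi_{0,3/2}$, and both have the $q^0$-term \eqref{eq_q0}.
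\end{proof}

\section{Realization of Calabi--Yau manifolds}\label{sec_geometry}

\begin{thm}\label{thm_main}
Conjecture \ref{conj} holds for
\begin{enumerate}
\item every Calabi--Yau $d$-fold $X$ with $h^{1,0}(X)\ge d-3$, in particular for every Calabi--Yau threefold;
\item every smooth hypersurface of degree $d+2$ in $\mathbb P^{d+1}$;
\item every product of such manifolds.
\end{enumerate}
\end{thm}

Part (3) follows from the others by taking tensor products. If $h^{1,0}(X)=0$ in part (1), then $X$ is a threefold or a K3 surface. The first case is treated in Section \ref{sec_threefold}. The second follows from part (2), proved in Section \ref{sec_hyper}, because all K3 surfaces have the invariants of a quartic. Section \ref{sec_irregular} treats the case $h^{1,0}(X)>0$.

\subsection{Threefolds with $h^{1,0}=0$}\label{sec_threefold}
By Serre duality and Hodge symmetry, the Hodge diamond of $X$ is the one in Theorem \ref{thm_st}, with $s=h^{1,1}(X)$ and $t=h^{2,1}(X)$. By Corollary \ref{cor_three}, $F_X=F_{s,t}$ satisfies Conjecture \ref{conj}.

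\begin{rem}
Corollary \ref{cor_three} also gives a converse to \cite[Corollary 4.16]{Mo2}. If two Calabi--Yau threefolds satisfy $h^{p,\bp}(X)=h^{3-p,\bp}(Y)$, then the mirror algebra of $F_X$ satisfies Conjecture \ref{conj} for $Y$.
\end{rem}

\begin{rem}
The classes in $H^{1,1}(F_{s,t},d_A)$ lie in the sector $(0,0)$ of the completion, which has no class of bidegree $(2,2)$. So their products vanish. Thus $F_{s,t}$ does not give the quantum cohomology ring, which is a further expectation recorded in \cite[Remark 4.14]{Mo2}.
\end{rem}

\subsection{Hypersurfaces}\label{sec_hyper}
Let $X\subset\mathbb P^{d+1}$ be smooth of degree $N=d+2$. Take $r=N$ and $\delta=(1,\dots,1)$, and set
\[
A=\Bigl\{a\Bigm|\sum a_i=0\Bigr\},\qquad B=\langle\delta\rangle,\qquad F=M(A,B).
\]
This is the Gepner model of the Fermat hypersurface, and its central charge is $(3d,3d)$.

\emph{Hodge numbers.} The $d_B$-classes with $b=n\delta\ne0$ have $a=-\delta$ and bidegree $(n-1,d+1-n)$, for $1\le n\le d+1$. Hence $F$ is of CY type, and these classes contribute $1$ to each $h^A_{p,p}$, $0\le p\le d$. The classes with $b=0$ and bidegree $(p,p)$ correspond to the monomials of degree $pN$ in
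\[
\C[x_1,\dots,x_N]/(x_1^{N-1},\dots,x_N^{N-1}).
\]
By Griffiths \cite{Grf}, their number is $h^{d-p,p}_{\mathrm{prim}}(X)$, and they contribute to $h^A_{d-p,p}$. By the Lefschetz theorem, $h^A_{p,\bp}(F)=h^{p,\bp}(X)$.

\emph{The index.} We use Witten's identity, proved by Di Francesco and Yankielowicz \cite[Section 2.2]{DY}:
\[
I(z):=\sum_{l=0}^k\mathrm{tr}_{P_{l,l}}(-1)^{\sj_0}y^{J_0-k/2N}q^{L_0-J_0/2}=\frac{\theta((N-1)z/N)}{\theta(z/N)}.
\]
By Lemma \ref{lem_coset}(2), the summand $(a,n\delta)$ of $F$ contains vectors with $\bh=\bp/2$ exactly when we can choose lifts with $l_i:=a_i-n\in\{0,\dots,k\}$. These vectors form a copy of $\bigotimes_iP_{l_i,l_i+2n}$. The condition $a\in A$ reads $\sum l_i\in N\Z$.

For $n=0$, the contribution to $\Ind_F$ is therefore the part of $I(z)^N$ with integer total charge, namely $\frac1N\sum_{t=0}^{N-1}(-1)^{dt}I(z+t)^N$. By Lemma \ref{lem_coset}(1), the other values of $n$ give its spectral flows. Thus
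\begin{equation}\label{eq_orb}
\Ind_F=\frac1N\sum_{n,t=0}^{N-1}(-1)^{d(n+t)}y^{-nd}q^{dn^2/2}\,I(z-n\tau+t)^N .
\end{equation}

On the other hand, the Euler sequence and the adjunction sequence give
\[
\Ell(X)=(-1)^d\frac{\theta'(0)}{\theta(-z)}\operatorname{Res}_{x=0}R(x),\qquad
R(x)=\Bigl(\frac{\theta(x-z)}{\theta(x)}\Bigr)^N\frac{\theta(Nx)}{\theta(Nx-z)}.
\]
By \eqref{eq_theta}, $R$ is an elliptic function of $x$. For generic $z$, its other poles are simple and lie at $x=w/N$, where $w=z-n\tau+t$ and $0\le n,t<N$. Again by \eqref{eq_theta},
\begin{gather*}
\frac{\theta(w)}{\theta'(-n\tau+t)}=y^n\frac{\theta(z)}{\theta'(0)},\\
\Bigl(\frac{\theta(w/N-z)}{\theta(w/N)}\Bigr)^N=(-1)^{d(n+t+1)}y^{-n(d+1)}q^{dn^2/2}I(w)^N .
\end{gather*}
So these residues sum to $(-1)^d\,\theta(z)\theta'(0)^{-1}\Ind_F$, by \eqref{eq_orb}. All residues of $R$ sum to zero and $\theta$ is odd, so $\Ell(X)=\Ind_F$. This proves part (2).

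\subsection{Manifolds with holomorphic $1$-forms}\label{sec_irregular}
Let $g=h^{1,0}(X)>0$ and $d-g\le3$. By Calabi's structure theorem \cite{Ca}, combined with Yau's theorem (see also \cite{Be}),
\[
X\cong(T\times S)/G.
\]
Here $T=\mathrm{Aut}^0(X)$ is a complex torus of dimension $g$, and $S$ is a connected fibre of the Albanese map, with trivial canonical bundle. The finite abelian group $G$ is the kernel of $T\to\mathrm{Alb}(X)$, and it acts on $T$ by translations.

All Chern numbers of $X$ vanish, so $\Ell(X)=0$. The Hodge polynomial of $X$ is $(1+u)^g(1+v)^gQ$, where $Q$ is the Hodge polynomial of $H^*(S)^G$. The group $G$ fixes the holomorphic volume form of $S$, and $H^{1,0}(S)^G=0$.

By \eqref{eq_hodge} and Theorem \ref{thm_index}(1), the algebra $\C^{[1]}$ has Hodge polynomial $(1+u)(1+v)$ and index $0$. It therefore suffices to find an algebra $F_S$ of CY type, of central charge $3\dim S$, whose $A$-Hodge polynomial is $Q$. Then $F_X=(\C^{[1]})^{\otimes g}\otimes F_S$ satisfies the conjecture.

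If $S$ is a point, take $F_S=\C$. The case $\dim S=1$ does not occur, because the volume form would be an invariant $1$-form. If $\dim S=3$, then Serre duality and Hodge symmetry on $H^*(S)^G$ show that $Q$ is one of the diamonds of Theorem \ref{thm_st}.

If $\dim S=2$, then $Q=1+u^2+v^2+u^2v^2+\nu\,uv$ with $\nu=\dim H^{1,1}(S)^G$. There are two cases.
\begin{itemize}
\item $S$ is a torus. Then $H^{1,0}(S)=\chi\oplus\chi^{-1}$ for a non-trivial character $\chi$ of $G$. So $\nu=4$ if $\chi^2=1$, and $\nu=2$ otherwise.
\item $S$ is a K3 surface. By Nikulin's classification \cite{Ni} (see also \cite{GS}), the coinvariant lattice of a finite abelian symplectic group has rank $0,8,12,14,15,16$ or $18$. So $\nu\in\{20,12,8,6,5,4,2\}$.
\end{itemize}
In both cases Proposition \ref{prop_surface} provides $F_S=S_\nu$. This completes the proof of Theorem \ref{thm_main}.

\appendix
\section{Unitarity of the glued algebra}\label{sec_app}

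We prove Proposition \ref{prop_glue}. Note that $\sigma(s+s')=\sigma(s)\sigma(s')(-1)^{4ss'}$. Polarizing the condition on $\ep$ therefore gives
\begin{equation}\label{eq_comm}
\ep(x,x')\ep(x',x)=(-1)^{[x,x']+[x,x][x',x']}.
\end{equation}

Let $a=u\otimes\xi\in E'_x$ be homogeneous. Let $s(u)$ be the spin $h-\bh$ of $u\otimes e_{\alpha x}$ in $E$. Let $\ell(\xi)\in\Z$ be the holomorphic level of $\xi$ minus its anti-holomorphic level. Then $a$ has spin
\begin{equation}\label{eq_spin}
s(u)+\ell(\xi)+\ft[x,x],
\end{equation}
which gives the stated parity. Write $\kappa(a,a')$ for the sign in \eqref{eq_glue}. It is bimultiplicative in the pairs $(x,|u|)$ and $(x',|u'|)$, and it equals $1$ if either pair is zero. So the vacuum and Virasoro axioms are inherited from $Y_\Omega$ and $Y_{H'}$.

\medskip
\emph{Locality and associativity.} Let $a_i=u_i\otimes\xi_i\in E'_{x_i}$ for $i=1,2,3$. Put $z_3=0$ and $z_{ij}=z_i-z_j$. For $\gamma=\alpha,\beta$, put
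\[
\Pi_\gamma=\prod_{i<j}z_{ij}^{(\gamma x_i,\gamma x_j)_l}\,\bar z_{ij}^{(\gamma x_i,\gamma x_j)_r}.
\]
Consider the three compositions in (FV3). For $Y_{H'}$, their matrix coefficients are the expansions of $\Pi_\beta R$, where $R$ is one and the same Laurent polynomial in the $z_{ij}$ and $\bar z_{ij}$. In the reversed product, $z_{12}$ is replaced by $z_{21}$ in $\Pi_\beta$. The same holds for $Y_H$ on lowest weight vectors, with $\Pi_\alpha$ in place of $\Pi_\beta R$.

Hence the matrix coefficients for $Y_\Omega\otimes Y_{H'}$ are those of $E$ at the vectors $u_i\otimes e_{\alpha x_i}$, multiplied by the expansions of $R\,\Pi_\beta/\Pi_\alpha$. In $\Pi_\beta/\Pi_\alpha$, the exponents of $z_{ij}$ and $\bar z_{ij}$ differ by the integer $[x_i,x_j]$. So this function is single-valued and real analytic, and its expansions converge absolutely. Replacing $z_{12}$ by $z_{21}$ multiplies it by $(-1)^{[x_1,x_2]}$.

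By bimultiplicativity, the product and the iterate carry the same sign $\prod_{i<j}\kappa(a_i,a_j)$. By \eqref{eq_comm}, the reversed product differs from them by
\[
(-1)^{|u_1||u_2|+[x_1,x_2]}\kappa(a_1,a_2)\kappa(a_2,a_1)=(-1)^{(|u_1|+[x_1,x_1])(|u_2|+[x_2,x_2])}.
\]
This is the Koszul sign, and (FV3) follows.

\medskip
\emph{Unitarity.} By \cite[Appendix A]{Mo2}, both $\Omega$ and $\bigoplus_\beta M_{H'}(\beta)$ carry a symmetric bilinear form and an anti-linear involution with the following properties. The involutions reverse the charges and preserve the vertex operators, and the associated Hermitian forms are positive definite. The identity \eqref{eq_inv} holds with the sign $\sigma(s(u))$ on $\Omega$, and with the sign $\sigma(\ell(\xi))$ on the Fock modules.

Pair $E'_x$ with $E'_{-x}$ by the tensor product of the two forms, and let $\phi:E'_x\to E'_{-x}$ be the tensor product of the two involutions. Then $\phi$ is an automorphism, because $\ep(-x,-x')=\ep(x,x')$. The associated Hermitian form is positive definite, and the $E'_x$ are orthogonal for it.

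It remains to compare the signs in \eqref{eq_inv}. Let $a=u\otimes\xi\in E'_x$ and $b'=u'\otimes\xi'\in E'_{x'}$. Both sides vanish unless $b$ has degree $-x-x'$ and its $\Omega$-component has parity $|u|+|u'|$. In that case,
\[
\kappa(a,b)=\kappa(a,b')\,(-1)^{[x,x]|u|}\,\ep(x,x).
\]
By \eqref{eq_spin}, the value of $\sigma$ on the spin of $a$ is
\[
\sigma(s(u))\,\sigma(\ell(\xi))\,(-1)^{[x,x]|u|}\,\sigma([x,x]/2).
\]
Since $\ep(x,x)=\sigma([x,x]/2)$, the extra factors in these two formulas cancel, and \eqref{eq_inv} holds for $E'$. \qed

\end{document}
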